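\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\ket#1{\left\vert #1\right\rangle}
\def\bra#1{\left\langle #1\right\vert}
\def\av#1{\left\langle #1\right\rangle}

\begin{document}

\title{Approaching the maximal entropy of quantum walk with entangled qubits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a one-dimensional quantum walk with $n$ coin qubits that spreads almost uniformly over all $2T+1$ positions accessible after $T$ steps. The walk is unitary, starts on a single site, and uses the same coin at every position and step. Up to step $2^{n-1}$, its distribution is exactly flat apart from the two end points. At all later steps, its entropy stays within $O(n2^{-n/3})$ of the absolute maximum $\log(2T+1)$, and in the long-time limit within $O(n^{2}2^{-n})$. No fixed finite coin closes this gap, so there is no finite optimal number of qubits. We also solve the long-time limit of the Hadamard walks with entangled qubits, among which three qubits were reported to be the most efficient. These walks are ballistic for every $n$, and their entropy always falls short of the maximum by at least $0.43$. Already the two-qubit version of our walk surpasses the three-qubit Hadamard walk at long times in variance, number of occupied positions and entropy.
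\end{abstract}

\maketitle

Quantum walks (QWs) provide a model of universal computation \cite{Childs} and a basis for search algorithms \cite{Shenvi}. They spread quadratically faster than the classical walk, but unevenly: on a line, the probability piles up in a few peaks and many accessible positions stay nearly empty. For sampling and mixing, one would like a walk that is both fast and uniform \cite{Kendon}.

Several ways of flattening the distribution are known. Decoherence, with a rate tuned to the final step $T$, gives an approximate top hat on $|x|\le T/\sqrt2$ \cite{Kendon}. Flat profiles also arise from initial states extended over many sites \cite{Valcarcel,Machida}, and from coins that change with the step or the position \cite{Montero,Martin}. Each of these gives up unitarity, the localized start or homogeneity. We keep all three and enlarge only the coin space.

In this setting, the entropy of two-state walks has been optimized numerically \cite{Chandrashekar} and studied asymptotically \cite{Ide}. A resting state raises the number of occupied positions \cite{Li}, and higher-spin coins give superpositions of rescaled two-state limit laws \cite{Miyazaki}. Entangled coins were introduced in Ref.~\cite{Venegas} and solved for two qubits in Refs.~\cite{Liu,Liu2012}. The closest work is that of Panahiyan and Fritzsche \cite{PF}. They apply a Hadamard gate to each of $n$ qubits prepared in a GHZ state, and let $\ket{0}^{\otimes n}$ move right, $\ket{1}^{\otimes n}$ move left and all other states rest. We call these the Hadamard walks. Comparing variance, occupied positions and entropy in simulations with $n\le7$ and $T\le50$, they found $n=3$ to be the most efficient. Here we show that a different use of the qubits brings the last two criteria arbitrarily close to their absolute maxima, and also increases the variance. We know of no earlier homogeneous unitary walk from a single site with this property. All proofs are in the appendix.

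Our coin consists of $n\ge2$ qubits. The first two steer the walker through the two-qubit shift of Refs.~\cite{Venegas,PF},
\begin{equation}
\widehat S:\left\{
\begin{array}{l}
\ket{00}\ket{x}_P\to\ket{00}\ket{x+1}_P,\\
\ket{11}\ket{x}_P\to\ket{11}\ket{x-1}_P,\\
\ket{01}\ket{x}_P,\ \ket{10}\ket{x}_P\ \text{unchanged}.
\end{array}\right. \label{shift}
\end{equation}
The other qubits form a register with $N=2^{n-2}$ basis states $\ket{j}$. Let $u_1>\dots>u_N$ and $w_1,\dots,w_N$ be the nodes and weights of Gauss--Legendre quadrature on $[0,1]$. The coin operator rotates the second qubit by an angle that the register selects,
\begin{equation}
\widehat C=I\otimes\sum_{j=1}^{N}R(u_j)\otimes\ket{j}\bra{j},\quad
R(u)=\begin{bmatrix}a&b\\-b&a\end{bmatrix}, \label{coin}
\end{equation}
where $a=\sqrt u$ and $b=\sqrt{1-u}$. We apply $(\widehat S\widehat C)^T$ to
\begin{equation}
\frac{\ket{0}\ket{+i}+\ket{1}\ket{-i}}{\sqrt2}\otimes\sum_{j}\sqrt{w_j}\ket{j}\otimes\ket{0}_P, \label{init}
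\end{equation}
in which $\ket{\pm i}=(\ket0\pm i\ket1)/\sqrt2$, so that the steering qubits form a Bell pair. We call this the Gauss walk and write $P_T(x)$ for its position distribution. For $n=2$ there is no register, $u_1=1/2$, and the shift is exactly that of Ref.~\cite{PF}. For $n\ge3$ more coin states move than in Ref.~\cite{PF}, but still by at most one site per step.

The design rests on an identity: a two-state walk, averaged over one Haar-random coin that is then held fixed, is flat at every step. Coins drawn anew at each step or at each site instead cause diffusion \cite{Quillen} or localization \cite{Ahlbrecht}. The register acts as a label that carries out this average with finitely many coins. For $1\le T\le2^{n-1}$ it does so without error, and
\begin{equation}
P_T(x)=\begin{cases}1/(2T),&|x|<T,\\ 1/(4T),&|x|=T.\end{cases} \label{flat}
\end{equation}
No homogeneous nearest-neighbor walk with $n$ coin qubits can keep this profile for more than $2^{2n+1}$ steps. The number of qubits we use is therefore asymptotically within a factor of two of the minimum.

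We begin the comparison with the variance $\sigma_T^2$. The distribution of the Gauss walk is symmetric for all $n$ and $T$. Equation \eqref{flat} gives $\sigma_T^2=(2T^2+1)/6$, and at long times
\begin{equation}
\lim_{T\to\infty}\frac{\sigma_T^2}{T^2}=\frac{2-\sum_jw_j\sqrt{1-u_j}}{4}>0.32 . \label{var}
\end{equation}
For the Hadamard walks, this limit is below $0.3$ for all $n$ and at most $1/4$ for $n\ge3$. It is always positive and tends to $1/4$ as $n\to\infty$. Thus the change to diffusive spreading reported in Ref.~\cite{PF} does not occur. With many qubits, the walker splits into two narrow packets of velocities $\pm1/2$. The factorized evolution operator in the appendix of that paper agrees with its shift only for $n=2$.

The second criterion is the number of occupied positions. Following Ref.~\cite{Li}, we scale the threshold with the range, and call $x$ occupied if $P_T(x)$ is at least half of the uniform value $1/(2T+1)$. At long times, the Hadamard walks occupy at most a fraction $0.71$ of the accessible positions, and at most $0.645$ when $n\ge3$. The Gauss walk occupies all of them up to step $2^{n-1}$, and all but a fraction $O(n2^{-n/3})$ at every later step.

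The last criterion is the entropy $S_T=-\sum_xP_T(x)\log P_T(x)$, with natural logarithms. This is the quantity that measures homogeneity in position space. The von Neumann entropy of the reduced state does not, and for the Hadamard walks it never exceeds $\log4$. We define the deficit
\begin{equation}
\Delta_T=\log(2T+1)-S_T\ge0 ,
\end{equation}
which is the relative entropy of $P_T$ with respect to the uniform distribution. Our main result is that there is an absolute constant $C_0$ such that the Gauss walk obeys
\begin{equation}
\Delta_T\le C_0\left(n^22^{-n}+nT^{-1/3}\right) \label{main}
\end{equation}
for all $n\ge2$ and $T\ge1$. Using Eq.~\eqref{flat} for $T\le2^{n-1}$ and Eq.~\eqref{main} afterwards, we obtain
\begin{equation}
\Delta_T\le \frac{0.16}{T}+C_1\,n\,2^{-n/3}\quad\text{for every }T, \label{all}
\end{equation}
with another absolute constant $C_1$. The coin does not depend on $T$, so $O(\log(1/\delta))$ qubits keep the deficit below $\delta$ at all steps $T\ge1/\delta$. As an example, take the largest size simulated in Ref.~\cite{PF}, $n=7$ and $T=50$. By Eq.~\eqref{flat}, all $101$ positions are occupied and $S_T=4.612$, while the maximum is $4.615$.

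In contrast, every Hadamard walk has $\liminf_T\Delta_T\ge0.43$. More generally, any homogeneous nearest-neighbor walk with a finite coin that starts at the origin has $\liminf_T\Delta_T>0$. By Eq.~\eqref{main}, each such walk is surpassed in long-time entropy by a Gauss walk with enough qubits.

An improvement is visible even without the register. As $T\to\infty$, we have the following bounds:
\begin{center}
\begin{tabular}{lcc}
\hline
&Gauss&Hadamard\\
&$n=2$&$n=3$\\
\hline
$\sigma_T^2/T^2$&$>0.32$&$\le0.25$\\
occupied fraction&$>0.65$&$\le0.645$\\
deficit $\Delta_T$&$<0.95$&$>0.98$\\
\hline
\end{tabular}
\end{center}
With the shift of Ref.~\cite{PF} and one qubit fewer, the reported optimum is therefore exceeded in all three criteria.

In conclusion, a fixed coin can keep a unitary walk nearly uniform over its whole range for arbitrarily long times, with an error that decreases exponentially in the number of qubits. The loss of efficiency seen in large Hadamard walks belongs to that particular coin and shift. We have not computed $C_0$ and do not claim that the rates in Eq.~\eqref{main} are the best possible. It also remains open whether the deficit can be made arbitrarily small when only two coin states move.

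\section{Appendix: Analytical derivations}

We write $X\lesssim Y$ if $X\le cY$ for an absolute constant $c$, and $X\asymp Y$ if this holds in both directions. All $O(\cdot)$ constants are absolute. We use four standard facts.

(I) Let $\phi'$ be monotone on an interval, and let the supremum and the total variation of $B$ be at most $B_0$. If $|\phi'|\ge\delta$, then $|\int Be^{i\phi}|\lesssim B_0/\delta$ (van der Corput \cite{Stein}). If $\phi'$ stays at distance at least $\delta$ from $2\pi\mathbb Z$, the same bound holds for the sum over the integers in the interval (Kusmin--Landau \cite{GK}, with partial summation).

(II) The Hardy--Littlewood maximal function $f^*$ of $f\ge0$ satisfies $\int (f^*)^{3/2}\lesssim\int f^{3/2}$ \cite{Stein}.

(III) Gauss--Legendre quadrature is exact up to degree $2N-1$. With $a_j=\sqrt{u_j}=\cos\gamma_j$ and $b_j=\sin\gamma_j$, one has $j-\frac12<(2N+1)\gamma_j/\pi<j$. Moreover, $[0,1]$ splits into consecutive intervals $I_j$ of length $w_j$, each containing $u_j$ in its interior (Ref.~\cite{Szego}, Theorems 3.4.1, 6.21.2 and 3.41.1). Since $I_j$ lies between the neighbors of $u_j$, it follows that
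\begin{equation}
w_j\lesssim\frac{a_jb_j}{N},\qquad\sum_j\frac1{a_j}\lesssim N\log2N . \label{weights}
\end{equation}

(IV) Let a homogeneous walk start at the origin in the coin state $\psi_0$, and let its Fourier-transformed step $U(k)$ have eigenvalues $e^{i\omega(k)}$ and unit eigenvectors $\psi(k)$. Then $x/T$ converges in law to the velocity $\omega'(k)$, where each band carries the weight $|\langle\psi(k),\psi_0\rangle|^2dk/2\pi$ \cite{GJS}.

\emph{Exact flatness.} Each step displaces the walker by half the sum of the $\sigma_z$ values of the two steering qubits. The first of these values and the label $j$ are conserved. Hence $x=(y\pm T)/2$, where $y\in\{-T,-T+2,\dots,T\}$ is the position of the two-state walk with step $g(k)=e^{ik\sigma_z}R(u_j)$.

For general $u$, write $g^T=\sum_yK(y)e^{iky}$. The matrices $K(y)$ are real, so both states $\ket{\pm i}$ give the distribution $q(y;u)=\frac12\|K(y)\|^2$, in the Frobenius norm. Thus
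\begin{equation}
P_T(x)=\tfrac12\left[Q(2x-T)+Q(2x+T)\right], \label{PQ}
\end{equation}
where $Q(y)=\sum_jw_jq(y;u_j)$.

The matrix $g\in SU(2)$ has eigenvalues $e^{\pm i\omega}$ with $\cos\omega=a\cos k$. Let
\begin{equation*}
\chi_m=\frac{\sin(m+1)\omega}{\sin\omega}=\sum_yZ_m^y(a)e^{iky}.
\end{equation*}
The coefficients $Z_m^y=Z_m^{-y}$ are the Zernike radial polynomials \cite{Janssen}. They have degree $m$ and the parity of $m$, and vanish for $|y|>m$. Equivalent Jacobi polynomial forms of the amplitudes appear in Ref.~\cite{Konno}. The Cayley--Hamilton theorem gives $g^T=\chi_{T-1}g-\chi_{T-2}I$. With $Z_\pm=Z_{T-1}^{y\pm1}$, this reads
\begin{equation*}
K(y)=\begin{bmatrix}aZ_--Z_{T-2}^y&bZ_-\\-bZ_+&aZ_+-Z_{T-2}^y\end{bmatrix}.
\end{equation*}
The Chebyshev recurrence $Z_T^y=a(Z_-+Z_+)-Z_{T-2}^y$ then yields
\begin{equation}
q(y;u)=\tfrac12\left(Z_-^2+Z_+^2\right)-Z_T^yZ_{T-2}^y . \label{q}
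\end{equation}
This is even in $y$, and is a polynomial of degree at most $T-1$ in $u$.

Now $\chi_m$ is the character of the $(m+1)$-dimensional irreducible representation of $SU(2)$. So $Z_m^y$ is the diagonal element of weight $y$ of $R(u)$ in that representation. A Haar-random matrix has the form $e^{i\alpha\sigma_z}R(u)e^{i\beta\sigma_z}$ with $u$ uniform on $[0,1]$. Schur orthogonality therefore gives $\int_0^1Z_m^yZ_{m'}^y\,du=\delta_{mm'}/(m+1)$ for $y\in\{-m,-m+2,\dots,m\}$. By Eq.~\eqref{q},
\begin{equation*}
\int_0^1q(y;u)\,du=\begin{cases}1/T,&|y|<T,\\1/(2T),&|y|=T.\end{cases}
\end{equation*}
For $T\le2N$ this integral equals $Q(y)$ by (III), and Eq.~\eqref{PQ} proves Eq.~\eqref{flat}. In this range $S_T=\log2T+(\log2)/2T$, so $\Delta_T\le(1-\log2)/2T<0.16/T$.

Conversely, in any homogeneous nearest-neighbor walk with $n$ coin qubits, $P_t(t)=\|(\Pi_R\widehat C)^t\psi_0\|^2$, where $\Pi_R$ projects on the right-moving states. This sequence obeys a linear recurrence of order $4^n$, so its Hankel matrices have rank at most $4^n$. If it equals $1/(4t)$ for $t\le2m-1$, the $m\times m$ Hankel matrix is a multiple of the invertible Hilbert matrix. Hence $m\le4^n$, and Eq.~\eqref{flat} lasts for at most $2^{2n+1}$ steps.

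\emph{Estimates for one coin.} Pointwise asymptotics for a fixed coin are known \cite{Nayak,Sunada,Chen}. We need errors that are uniform in the coin. Put $v=y/T$, $Y_u(v)=Tq(y;u)$ and $\av{B}=T^{-1}\sum_yB(y/T)$, so that $\av{Y_u}=1$. If $B$ has a bounded number of monotone pieces, then
\begin{equation}
\av B=\frac12\int_{-1}^1B\,dv+O(\max|B|/T). \label{riemann}
\end{equation}

Take $\omega\in(0,\pi)$. The eigenprojector $\Pi(k)$ of $g$ for $e^{i\omega}$ has Bloch vector $(b\sin k,b\cos k,a\sin k)/\sin\omega$. This vector runs once around a great circle, so the variation of $\Pi$ is bounded uniformly in $u$. Since $g(k+\pi)=-g(k)$, both bands contribute equally, and
\begin{gather}
K(y)=\frac1\pi\int_0^{2\pi}e^{iT(\omega-vk)}\,\Pi(k)\,dk, \label{K}\\
\omega'=\frac{a\sin k}{\sin\omega},\qquad\omega''=\frac{ab^2\cos k}{\sin^3\omega}.\nonumber
\end{gather}
The velocity $\omega'$ is monotone on two arcs. For uniform $k$ it has Konno's density \cite{Konno}
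\begin{equation*}
f(v)=\frac1{\pi|\omega''|}=\frac{b}{\pi(1-v^2)r},\qquad r=\sqrt{a^2-v^2},
\end{equation*}
on $|v|<a$, with second moment $1-b$. By (IV), this gives the limit in Eq.~\eqref{var}. The inequality there follows from $\sum_jw_jb_j\le1/\sqrt2$, by concavity. We will often use that $1-v^2\ge b^2$ on the support of $f$.

We first bound the peaks of $Y_u$. Split the integral \eqref{K} according to whether $|\omega'-v|\le\delta$. For $\delta\ge1/T$ and $|v'-v|\le1/T$, fact (I) gives
\begin{equation*}
\|K(y)\|\lesssim\delta f^*(v')+1/(T\delta).
\end{equation*}
If $f^*(v')\le T$, the choice $\delta=(Tf^*(v'))^{-1/2}$ yields $Y_u(v)\lesssim f^*(v')$. Otherwise this bound holds because $Y_u\le T$. By (II) and $|\omega''|\ge ab^2|\cos k|$,
\begin{equation}
\av{Y_u^{3/2}}\lesssim\int f^{3/2}dv\lesssim\int_0^{2\pi}\frac{dk}{|\omega''|^{1/2}}\lesssim\frac1{ab}. \label{tail}
\end{equation}

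For $|v|<a$, the phase in Eq.~\eqref{K} is stationary at $k_0\in(-\pi/2,\pi/2)$ and at $\pi-k_0$. Writing $\omega_0=\omega(k_0)$, we have
\begin{equation}
\sin k_0=\frac{vb}{a\sqrt{1-v^2}},\qquad\sin\omega_0=\frac{b}{\sqrt{1-v^2}}, \label{k0}
\end{equation}
and $\cos k_0\ge\cos\omega_0=r/\sqrt{1-v^2}$. Let $\ell=c_0\sin\omega_0\cos\omega_0$, with $c_0$ a small absolute constant. On the complex disc $|k-k_0|\le2\ell$, both $\cos k$ and $\sin^2\omega=b^2+a^2\sin^2k$ change by a factor $1+O(c_0)$. So the same is true of $\omega''$, and $\Pi$ stays bounded.

In the variable $s=(k-k_0)/\ell$, the phase is a constant plus $\Lambda\Phi(s)$, where
\begin{equation*}
\Lambda=T\omega''(k_0)\ell^2\asymp\frac{Tbr^3}{1-v^2}
\end{equation*}
and $\frac12\le\Phi''\le2$ on $[-1,1]$. By Cauchy's estimates, each $s$-derivative of $\Phi$ and $\Pi$ is bounded there by an absolute constant. We insert a fixed smooth cutoff, supported in $|s|<1$ and equal to one for $|s|\le\frac12$. Stationary phase (Ref.~\cite{Hormander}, Theorem 7.7.5) gives the usual leading term with error $O(\ell/\Lambda)$. For $\Lambda<1$ this error bound is trivial. The point $\pi-k_0$ is treated in the same way. On the remainder, $|\omega'-v|\gtrsim\omega''(k_0)\ell$ by monotonicity, so (I) again gives $O(\ell/\Lambda)$. Altogether,
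\begin{equation*}
K=\sqrt{\frac{2f}{T}}\left[e^{i\theta}\Pi(k_0)+e^{-i\theta}\Pi(\pi-k_0)+O(\Lambda^{-\frac12})\right],
\end{equation*}
with $\theta=T\omega_0-yk_0+\pi/4$. The product of the two projectors has trace $v^2/a^2$, and $f\Lambda^{-1/2}\lesssim(Tb)^{-1/2}r^{-5/2}$. Hence
\begin{equation}
Y_u\ge2f\Big(1+\frac{v^2}{a^2}\cos2\theta\Big)-O\big((Tb)^{-\frac12}r^{-\frac52}\big). \label{lower}
\end{equation}

Let $T^{-1/3}\le\tau\le1$. On the interval where $r\ge\tau$, define the smooth part and the fringes by
\begin{equation*}
G_u=2f,\qquad F_u=G_u\frac{v^2}{a^2}\cos2\theta ,
\end{equation*}
and set both to zero elsewhere. We claim that $D_u=Y_u-G_u-F_u$ satisfies
\begin{equation}
\av{|D_u|}\lesssim\tau/(ab). \label{L1}
\end{equation}
It suffices to bound the average of the negative part of $D_u$, and $|\av{D_u}|$. Outside the interval, $D_u\ge0$. Inside, we use Eqs.~\eqref{riemann} and \eqref{lower} with $\int_{r\ge\tau}r^{-5/2}dv\lesssim\tau^{-1/2}/a$. The negative part then has average $O(\tau/(ab))$.

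Next, $f\le1/(\pi br)$ gives $\int_{r<\tau}f\,dv\le\tau/(ab)$ and $G_u\lesssim1/(b\tau)$. Thus $\av{G_u}=1+O(\tau/(ab))$.

It remains to bound $\av{F_u}$. If $b<\tau$, the bound $|F_u|\le G_u$ suffices. Otherwise, note that $d\theta/dy=-k_0$ by stationarity. As $y$ moves in steps of two, the phase $2\theta$ has the monotone derivative $-4k_0$ in the summation index. On a block $s\le|v|\le2s$, we have $|k_0|\ge sb/a$ and $\pi/2-|k_0|\ge\tau$. Applying (I) on dyadic blocks with $s\le a$ gives
\begin{equation*}
|\av{F_u}|\lesssim\sum_s\frac{s^2}{Ta^2b\tau}\Big(\frac a{sb}+\frac1\tau\Big)\lesssim\frac\tau b .
\end{equation*}
Since $\av{Y_u}=1$, Eq.~\eqref{L1} follows.

\emph{Sum over the register.} Choose $\tau=\max(T^{-1/3},1/N)$ and put $L=\log2N$. Let $Y,G,F,D$ be the sums of $Y_{u_j},G_{u_j},F_{u_j},D_{u_j}$ with weights $w_j$. Equations \eqref{weights}, \eqref{tail} and \eqref{L1}, together with convexity, give
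\begin{equation}
\av{Y^{3/2}}\lesssim1,\qquad\av{|D|}\lesssim\tau. \label{YD}
\end{equation}
Let $E_j=r_j^{-2}$ where $r_j\ge\tau$, and $E_j=0$ elsewhere. Equation \eqref{riemann} gives $\av{E_j}\lesssim L/a_j$.

We show first that the fringes of different coins are nearly orthogonal. Write $F=\mathrm{Re}\sum_jB_je^{2i\theta_j}$ with $B_j=w_jG_{u_j}v^2/a_j^2$. Since $w_jG_{u_j}\lesssim a_j/(Nr_j)$, we have
\begin{equation*}
B_j^2\lesssim a_j^2E_j/N^2,\qquad B_j\lesssim|v|/(N\tau).
\end{equation*}
The diagonal terms of $\av{|\sum_jB_je^{2i\theta_j}|^2}$ thus add up to $O(L/N)$.

For $j>l$ and $v>0$, the phase of a cross term has derivative $-4(k_j-k_l)$, where $k_j$ is the stationary point for $u_j$. By Eq.~\eqref{k0}, $\sin k_j=t\tan\gamma_j$ with $t=v/\sqrt{1-v^2}$. The difference $k_j-k_l$ is monotone, because its $t$-derivative is $(\tan k_j-\tan k_l)/t>0$. By (III),
\begin{gather*}
k_j-k_l\ge v(\gamma_j-\gamma_l)\gtrsim v(j-l)/N,\\
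\pi/2-(k_j-k_l)\ge k_l\gtrsim vl/N .
\end{gather*}
The amplitude $B_jB_l$ is monotone on its support in $v>0$, and negative $v$ is symmetric. By (I) on dyadic blocks, the average of the cross term is
\begin{equation*}
O\Big(\frac1{TN\tau^2}\Big[\frac1{j-l}+\frac1l\Big]\Big).
\end{equation*}
Summing over all pairs and using $1/T\le\tau^3$, we find
\begin{equation}
\av{F^2}\lesssim L/N+\tau L. \label{F2}
\end{equation}

We show next that $G$ is close to one. Fix $|v|<1$ and regard $2f$ as a function of $u$,
\begin{equation*}
p(u)=\frac{2}{\pi(1-v^2)}\sqrt{\frac{1-u}{u-v^2}},\qquad v^2<u\le1 .
\end{equation*}
It is decreasing and has integral one. Let $u_m$ be the smallest node with $u_m\ge v^2+\tau^2$. Then
\begin{multline*}
G-1=w_mp(u_m)+\sum_{j<m}\int_{I_j}[p(u_j)-p(u)]\,du\\-\int_{v^2}^{\max I_m}p(u)\,du .
\end{multline*}
For $j\le m$ we have $w_j\lesssim\sqrt{1-v^2}/N$. The oscillations of $p$ over the intervals $I_j$ with $j<m$ add up to at most $p(u_m)$. The first two terms are therefore $O(1/(Nr_m))$. The last integral is at most one and extends over a length $O(\tau^2+1/N)$. Hence
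\begin{equation*}
(G-1)^2\lesssim\frac1{N^2}\sum_jE_j+\min\Big(1,\frac{\tau^2+1/N}{1-v^2}\Big).
\end{equation*}
If no such node exists, then $G=0$ and $1-v^2\lesssim\tau^2+1/N$, so the bound still holds. This covers $v=\pm1$. Averaging with Eqs.~\eqref{weights} and \eqref{riemann} gives
\begin{equation}
\av{(G-1)^2}\lesssim L^2/N+\tau L. \label{G2}
\end{equation}

We can now bound the entropy. Let $\eta(Y)=Y\log Y-Y+1\ge0$. The two terms of Eq.~\eqref{PQ} overlap only at $x=0$, so
\begin{equation}
\Delta_T=\log\Big(1+\frac1{2T}\Big)+\av{Y\log Y}+Q(T)\log2 . \label{DY}
\end{equation}
Here $\av{Y\log Y}=\av{\eta(Y)}-1/T$, and $Q(T)\lesssim T^{-1/3}$ by Eq.~\eqref{YD}. Write $Y-1=h+D$ with $h=G-1+F$, and let $M=e\tau^{-4}$. At each point, one of three bounds applies:
\begin{equation*}
\begin{array}{ll}
\eta\le(Y-1)^2\le4h^2&\text{if }|D|\le|h|,\\
\eta\le2|D|\log M&\text{if }|D|>|h|,\ Y\le M,\\
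\eta\le4Y^{3/2}M^{-1/4}&\text{if }Y>M .
\end{array}
\end{equation*}
Equations \eqref{YD}--\eqref{G2} then give $\Delta_T\lesssim L^2/N+\tau L$, which proves Eq.~\eqref{main}.

Finally, $\Delta_T$ is the mean of $\eta((2T+1)P_T(x))$ over the accessible positions. The unoccupied fraction is therefore at most $\Delta_T/\eta(1/2)\le7\Delta_T$.

\emph{The two-qubit Gauss walk.} Here $a=b=1/\sqrt2$. We fix $\tau$, let $T\to\infty$, and then let $\tau\to0$. For each integer $m\ne0$, the function $4mk_0(v)$ is strictly monotone and meets $2\pi\mathbb Z$ at finitely many points. By (I) and Weyl's criterion, $2\theta$ becomes equidistributed modulo $2\pi$ on every subinterval of $(-a,a)$.

Both $Y$ and $G+F$ have bounded $3/2$ moments, so Eq.~\eqref{L1} lets us replace the first by the second in Eq.~\eqref{DY}. This gives
\begin{equation}
\lim_{T\to\infty}\Delta_T=\int f\log(2f)\,dv+\int f\,\Gamma(2v^2)\,dv, \label{two}
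\end{equation}
where $\Gamma(s)$ is the mean of $(1+s\cos\alpha)\log(1+s\cos\alpha)$ over $\alpha$. The second integral is the entropy lost to the fringes. It is missing from the two-state formula of Ref.~\cite{Ide}, and must be kept.

The means of $\log|\cos k|$ and $\log\sin\omega$ over $k$ are $-\log2$ and $\log\frac{1+b}2$. So the first integral equals $-\log[2\pi(\sqrt2-1)^3]<0.807$. The function $\Gamma$ is a power series in $s^2$ with nonnegative coefficients and $\Gamma(0)=0$, so $\Gamma(s)\le s^2\Gamma(1)=s^2(1-\log2)$. Since $\int4v^4f\,dv=4-5/\sqrt2$, the second integral is below $0.143$. Hence $\lim\Delta_T<0.95$.

For $|v|\le0.6$, we have $G+F\ge2f(1-2v^2)>0.52$. For $0.6<|v|<a$, asymptotically half of the sites have $\cos2\theta\ge0$, and there $G+F\ge2/\pi$. A site with $Y\ge1/2$ is occupied. By Eq.~\eqref{L1}, the occupied fraction is asymptotically at least $(0.6+a)/2>0.65$.

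\emph{A positive deficit for every finite coin.} Let $\mathbb E$ denote the mean in the limit law (IV), and let $v$ now be the limit of $x/T$. Relative entropy is lower semicontinuous under weak convergence. Together with Gibbs' inequality, this gives
\begin{equation}
\liminf_{T\to\infty}\Delta_T\ge\mathbb E\log\rho(|v|) \label{gibbs}
\end{equation}
for every $\rho\ge0$ with $\int_0^1\rho\le1$. It also shows that $\liminf\Delta_T>0$ unless $v$ is uniform on $[-1,1]$. If $|v|\le v_{\max}$, then $\liminf\Delta_T\ge-\log v_{\max}$. In that case the occupied fraction is asymptotically at most $v_{\max}$, since the probability beyond any larger speed tends to zero.

The velocity of an eigenvector of $U(k)$ is its mean displacement per step. It equals one only if the vector lies in the right-moving subspace, and such a vector is an eigenvector of the coin. The span of these vectors reduces every $U(k)$ and has velocity one. On its orthogonal complement, compactness gives $v\le1-\delta$ for some $\delta>0$. The limit law has no mass in $(1-\delta,1)$, so it is not uniform.

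\emph{The Hadamard walks.} For $n=1$ and $n=2$, the nonzero velocities are those of the two-state walk with $a=1/\sqrt2$ \cite{Konno,Liu2012}. Hence $|v|\le1/\sqrt2$ and $\mathbb Ev^2\le1-1/\sqrt2<0.3$. For $n=1$, parity empties half of the sites, so $\liminf\Delta_T\ge\log2$. For $n=2$, the limit law has an atom at zero \cite{Liu,Liu2012}, so $\Delta_T\to\infty$.

Let $n\ge3$, $\epsilon=2^{-n/2}$ and $C=H^{\otimes n}$, with $H$ the Hadamard gate. The shift $S(k)$ acts as $e^{ik\sigma_z}$ on $\mathcal M=\mathrm{span}\{\ket0^{\otimes n},\ket1^{\otimes n}\}$, and trivially on $\mathcal M^\perp$. The compression of $C$ to $\mathcal M$ is
\begin{equation*}
A=\epsilon\begin{bmatrix}1&1\\1&(-1)^n\end{bmatrix}.
\end{equation*}
As $C^2=I$, the coin state stays in the four-dimensional space $\mathcal M+C\mathcal M$. This gives the bound $\log4$ on the von Neumann entropy.

An eigenvector in this space with eigenvalue $\lambda=e^{i\omega}$ satisfies
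\begin{equation*}
(C-\lambda)\psi=\lambda(S^{-1}-I)\psi\in\mathcal M .
\end{equation*}
The operator norm of $A$ is below one, so $\mathcal M$ contains no eigenvector of $C$. If $\lambda=\pm1$, both sides must therefore vanish, which for $k\ne0$ forces $\psi=0$. Otherwise $\psi=(C+\lambda)\zeta$ with $\zeta\in\mathcal M$, and the equation becomes
\begin{equation}
(A+c)\zeta=\mu\sigma_z\zeta,\quad c=\cos\omega,\quad\mu=\sin\omega\cot\frac k2 . \label{eig}
\end{equation}
Each $\omega$ admits at most two values of $\mu$, so there are no flat bands.

We take $\zeta$ real. The component of $\psi$ in $\mathcal M$ is $(\mu\sigma_z+i\sin\omega)\zeta$. Hence $v=J/\|\psi\|^2$, and the weight in (IV) is $W|d\omega|/(2\pi|J|)$, where
\begin{align*}
J&=(\mu^2+\sin^2\omega)\,\zeta\cdot\sigma_z\zeta,\\
\|\psi\|^2&=2\left(|\zeta|^2\sin^2\omega+\mu c\,\zeta\cdot\sigma_z\zeta\right),\\
2W&=\mu^2(\zeta_1-\zeta_2)^2+(\zeta_1+\zeta_2)^2\sin^2\omega .
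\end{align*}

For even $n$, Eq.~\eqref{eig} is solved by $\mu^2=c(c+2\epsilon)$, $\zeta_1+\zeta_2=\mu$ and $\zeta_1-\zeta_2=c+2\epsilon$. With $p_1=c+2\epsilon$ and $p_2=c(1+2\epsilon c)$, we find
\begin{equation*}
v^2=(1+2\epsilon c)\frac{p_1p_2}{(p_1+p_2)^2}\le\frac{1+2\epsilon c}4 .
\end{equation*}
Thus $|v|<0.62$. The $k$-average of $S(k)$ vanishes on $\mathcal M$, so $\mathbb Ec=0$ and $\mathbb Ev^2\le1/4$. The two signs of $\mu$ give opposite velocities with equal weights. Their total weight, on the set where $c(c+2\epsilon)>0$, is
\begin{equation*}
\sqrt{\frac{c}{c+2\epsilon}}\;\frac{1+4\epsilon c+4\epsilon^2}{1+2\epsilon c}\,\frac{d\omega}{2\pi}.
\end{equation*}

For odd $n$, put $\nu=\mu-\epsilon$ and $\kappa^2=1-\epsilon^2$. Equation \eqref{eig} gives $c^2=\nu^2+\epsilon^2$. For $|\zeta|=1$ it also gives $\zeta\cdot\sigma_z\zeta=\nu/c$ and $2\zeta_1\zeta_2=-\epsilon/c$. We may write $\nu=\kappa\cos\varphi$ and $\sin\omega=\kappa\sin\varphi$, so that $|d\omega|=|\nu/c|\,d\varphi$. Then $J=(1+2\epsilon\nu)\nu/c$,
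\begin{equation}
v=\frac{\nu\,\xi(\nu)}{2c},\qquad\xi(\nu)=\frac{1+2\epsilon\nu}{\kappa^2+\epsilon\nu}, \label{odd}
\end{equation}
and $2W=1+2\epsilon\nu+(\mu^2-\sin^2\omega)\epsilon/c$. Summing over the two signs of $c$ shows that $\varphi$ is uniformly distributed.

The function $\xi$ is positive, increasing and concave on $[-\kappa,\kappa]$. So $|v|$ is largest at $\nu=\kappa$, where it equals $(\kappa+\epsilon)/2<0.645$. Bounding $\xi$ by its tangent at zero gives $\xi(\nu)^2+\xi(-\nu)^2\le2(1+\epsilon^2)/\kappa^4$. Since $\mathbb E(\nu^2/c^2)=1-\epsilon$ and $2\epsilon+\epsilon^2\le1$,
\begin{equation*}
\mathbb Ev^2\le\frac{(1-\epsilon)(1+\epsilon^2)}{4\kappa^4}\le\frac14 .
\end{equation*}

For both parities, $v$ is not constant, so the walk is ballistic, and $\liminf\Delta_T\ge-\log0.645>0.43$. As $\epsilon\to0$, the formulas above show that the law of $v$ tends to equal masses at $\pm1/2$.

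For $n=3$, Eq.~\eqref{odd} becomes $|v|=|V|$, where
\begin{equation*}
V=\frac{z(z+4)}{(z+7)\sqrt{1+z^2}},\qquad z=\sqrt7\cos\varphi,
\end{equation*}
and $\varphi$ is uniform on $[0^\circ,180^\circ]$. The derivative is
\begin{equation*}
\frac{dV}{dz}=\frac{3z^3+z^2+14z+28}{(z+7)^2(1+z^2)^{3/2}} .
\end{equation*}
The numerator is increasing and has its root in $(-1.48,-1.47)$. So $V$ has a single minimum, and $V>-0.379$. Substitution gives, to four decimals,
\begin{center}
\begin{tabular}{rr|rr|rr}
$\varphi$&$V$&$\varphi$&$V$&$\varphi$&$V$\\
\hline
$0^\circ$&$0.6445$&$60^\circ$&$0.5102$&$115^\circ$&$-0.3652$\\
$15^\circ$&$0.6389$&$73^\circ$&$0.3757$&$135^\circ$&$-0.3661$\\
$30^\circ$&$0.6206$&$77^\circ$&$0.3094$&$180^\circ$&$-0.2909$\\
$45^\circ$&$0.5837$&$105^\circ$&$-0.2966$&&
\end{tabular}
\end{center}
We use the following step function in Eq.~\eqref{gibbs}, with $\rho=0$ above $0.645$. The last column lists angles at which $\rho(|V|)$ is at least the stated value.
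\begin{center}
\begin{tabular}{lcl}
$|v|$&$\rho$&$\varphi$ in degrees\\
\hline
$[0.638,0.645]$&$12$&0--15\\
$[0.620,0.638)$&$4.6$&15--30\\
$[0.583,0.620)$&$2.25$&30--45\\
$[0.510,0.583)$&$1.14$&45--60\\
$[0.365,0.379]$&$8$&115--135\\
$[0.290,0.365)$&$4.3$&73--77, 105--115, 135--180\\
rest of $[0,0.510)$&$0.54$&60--73, 77--105
\end{tabular}
\end{center}
Its integral is below $0.996$, and
\begin{multline*}
180\,\mathbb E\log\rho\ge15\log(12\cdot4.6\cdot2.25\cdot1.14)+20\log8\\
+59\log4.3+41\log0.54>176.6 .
\end{multline*}
Therefore $\liminf\Delta_T>0.98$ for the three-qubit Hadamard walk, which completes the comparison.

\end{document}
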